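\documentclass[a4paper,12pt,reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\val}{val}
\newcommand{\cO}{\mathcal O}
\newcommand{\cP}{\mathcal P}
\newcommand{\kk}{\mathbf k}

\theoremstyle{plain}
\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem*{theorem*}{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{remark}[equation]{Remark}

\title{A Short Proof of the Local Converse Theorems for $k$-Middle Supercuspidal Representations}
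\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $F$ be a $p$-adic field whose residue field has $q$ elements, and assume that $p\nmid kn$ and $q>(k-1)^2$. We prove that a $k$-middle supercuspidal representation of $\GL(kn,F)$ is determined, among all supercuspidals, by its gamma factors twisted by tamely ramified quasi-characters and by simple supercuspidals of $\GL(n,F)$. This contains both main theorems of Adrian, Horzepa, and Luo. The proof evaluates no twisted gamma factor. It applies one formula for a ratio of gamma factors twice.
\end{abstract}

\maketitle
\pagestyle{plain}

\section{Introduction}

Let $F$ be a finite extension of $\mathbb Q_p$ whose residue field has $q$ elements, and let $\psi_F$ be an additive character of $F$ of level one. Rankin--Selberg theory \cite{JPSS} assigns a \emph{twisted gamma factor} $\gamma(s,\pi\times\tau,\psi_F)$ to supercuspidal representations $\pi$ of $\GL(N,F)$ and $\tau$ of $\GL(r,F)$. The local converse problem asks which twists $\tau$ are needed to recover $\pi$. Chai \cite{Chai} and Jacquet--Liu \cite{JL} gave the following general answer.

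\begin{theorem*}[Local converse theorem]
For $N\ge2$, a supercuspidal representation of $\GL(N,F)$ is determined by its gamma factors twisted by the supercuspidals of $\GL(r,F)$, $1\le r\le\lfloor N/2\rfloor$.
\end{theorem*}

The bound cannot be lowered in general \cite{A,ALST}, but special families need far fewer twists. For simple supercuspidals, quasi-characters of $F^\times$ are enough \cite{AL,BH14,Xu}. For the middle supercuspidals of $\GL(2n,F)$, Luo and Stevens \cite{LS1} showed, for every $p$, that tamely ramified quasi-characters and simple supercuspidals of $\GL(n,F)$ are enough.

Adrian, Horzepa, and Luo \cite{AHL} introduced the \emph{$k$-middle supercuspidals} of $\GL(kn,F)$, for $k,n\ge2$; we recall them in Section~\ref{Construction}. Assuming $p\nmid kn$ and $q>(k-1)^2$, they proved two converse theorems for representations with the same central character. The first \cite[Theorem 1.1]{AHL} separates two $k$-middle supercuspidals by the twists just described. The second \cite[Theorem 1.2]{AHL} separates a $k$-middle supercuspidal from an arbitrary one, by allowing also the $d$-middle supercuspidals of $\GL(dn,F)$ for the proper divisors $d$ of $k$. Both are special cases of the following result.

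\begin{theorem}\label{Main}
Let $k,n\ge2$, with $p\nmid kn$ and $q>(k-1)^2$. Let $\pi_1$ be a $k$-middle supercuspidal representation of $\GL(kn,F)$, and let $\pi_2$ be any supercuspidal representation of $\GL(kn,F)$. Suppose that
\[
\gamma(s,\pi_1\times\tau,\psi_F)=\gamma(s,\pi_2\times\tau,\psi_F)
\]
whenever $\tau$ is a tamely ramified quasi-character of $F^\times$ or a simple supercuspidal representation of $\GL(n,F)$. Then $\pi_1\cong\pi_2$.
\end{theorem}

The $d$-middle twists with $d>1$ are therefore unnecessary, and the bound $\lfloor kn/2\rfloor$ drops to $n$ for these representations, an improvement for every $k\ge3$. No assumption on central characters is made. If they do agree, then the hypothesis does not depend on $\psi_F$, so the normalization to level one costs nothing.

Here is the argument. The parameters of $\pi_i$ and $\tau$ are induced from quasi-characters. If we multiply either quasi-character by a tamely ramified one, the gamma factor changes by the value of the latter at a characteristic polynomial (Proposition~\ref{Ratio}). Varying $\tau$ in this way recovers the field from which the parameter of $\pi_i$ is induced. The parameters of $\pi_1$ and $\pi_2$ then differ by a tamely ramified quasi-character of that field, and the same formula, with Katz's character-sum estimate, shows that it is trivial.

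Working with ratios removes the closed formulas for gamma factors in \cite{AHL}, together with the identities for Langlands constants, Abhyankar's lemma, and the explicit parameters of simple supercuspidals on which they rest. Since the argument treats an arbitrary $\pi_2$ from the start, it also needs neither the classification of $k$-middle supercuspidals nor the conductor formula for pairs \cite{BHK}, which is the basis of the second theorem in \cite{AHL}.

Several ideas are borrowed. The plan of finding a polynomial from its values and then applying Katz's estimate is that of \cite{AHL}, whose Galois-side computation extends that of \cite{LS2}. The behavior of local constants under tame twisting goes back to Deligne \cite{Del}, and is used for simple supercuspidals in \cite{BH14,Xu}. Proposition~\ref{Ratio} is a variant, for equal depths, of a comparison of Adrian and Stevens \cite[Subsection 2.3]{AS}, which builds on \cite{A,ALST}. What we add is its use in both variables, against an arbitrary $\pi_2$.

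Section~\ref{Notation} states the background results we need. Section~\ref{Construction} recalls the representations and their parameters. Section~\ref{Gamma} proves the ratio formula, and Section~\ref{Proof} proves Theorem~\ref{Main}.

\section*{AI Disclosure}

This paper was written by an AI model. The authors of \cite{AHL} credit ChatGPT with the suggestion to use Katz's estimate.

\section{Notation and background}\label{Notation}

This section fixes notation and collects standard facts on Weil groups, local factors, and character sums.

\subsection{Notation}

We fix $k,n\ge2$ with $p\nmid kn$, a uniformizer $\varpi$ of $F$, and the valuation $\val$ on $\overline F$ with $\val(\varpi)=1$. A bar over an integral element or polynomial denotes reduction. All finite extensions $E/F$ below are tamely ramified. We write $\cO_E$, $\cP_E$, $\kk_E$ for the valuation ring, maximal ideal, and residue field. The character $\psi_E=\psi_F\circ\tr_{E/F}$ again has level one: it is trivial on $\cP_E$ and not on $\cO_E$.

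The \emph{depth} of a quasi-character $\xi$ of $E^\times$ is the least $r\ge0$ such that $\xi(1+x)=1$ whenever $\val(x)>r$. We call $\xi$ \emph{tame} if its depth is $0$.

\subsection{Representations of the Weil group}

We regard quasi-characters of $E^\times$ as quasi-characters of the Weil group $W_E$, and write $\Ind_{E/F}$ for induction to $W_F$. The local Langlands correspondence $\pi\mapsto\Phi_\pi$ is a bijection from the supercuspidals of $\GL(N,F)$ to the irreducible $N$-dimensional representations of $W_F$, and
\[
\gamma(s,\pi\times\tau,\psi_F)=\gamma(s,\Phi_\pi\otimes\Phi_\tau,\psi_F)
\]
\cite{HT,Hen}. If $p\nmid N$, then $\Phi_\pi=\Ind_{E/F}\xi$ for an admissible pair $(E/F,\xi)$ of degree $N$, which is unique up to $F$-isomorphism \cite[Theorem 2.2.2]{Moy}.

\begin{definition}
An element $c\in E$ with $\val(c)\ge-\frac1n$ is a \emph{leading coefficient} of $\xi$ if
\[
\xi(1+x)=\psi_E(cx)\qquad\text{for all $x\in E$ with $\val(x)\ge\tfrac1n$.}
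\]
\end{definition}

A tame quasi-character has leading coefficient $0$. Since $\psi_E$ has level one, $\xi$ has depth $\frac1n$ exactly when it has a leading coefficient $c$ of valuation $-\frac1n$, and its leading coefficients then form the coset $c(1+\cP_E)$.

Leading coefficients add when quasi-characters are multiplied. They are also unchanged by composition with a norm $N_{L/E}$. Indeed, if $x\in L$ and $\val(x)\ge\frac1n$, then $N_{L/E}(1+x)=1+\tr_{L/E}(x)+y$ with $\val(y)\ge\frac2n$. As $cy\in\cP_E$, we get $\xi(N_{L/E}(1+x))=\psi_L(cx)$.

\subsection{Local factors}

Gamma factors are multiplicative in direct sums. We need three further facts about a quasi-character $\xi$ of $E^\times$. First, there is a non-zero constant $\lambda_{E/F}$, independent of $s$ and $\xi$, such that
\begin{equation}\label{Induction}
\gamma(s,\Ind_{E/F}\xi,\psi_F)=\lambda_{E/F}\,\gamma(s,\xi,\psi_E)
\end{equation}
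\cite[29.4, 30.4]{BH06}. Second, if $\xi$ is ramified of depth $r$, then
\begin{equation}\label{Conductor}
\gamma(s,\xi,\psi_E)\in\mathbb C^\times\cdot q^{-[E:F]rs}
\end{equation}
\cite[23.5]{BH06}. Third, if $\xi$ has depth $\frac1n$ and leading coefficient $c$, and $\mu$ is tame, then
\begin{equation}\label{Stability}
\gamma(s,\xi\mu,\psi_E)=\mu(c)^{-1}\gamma(s,\xi,\psi_E)
\end{equation}
\cite[23.8]{BH06}. The reference uses a particular leading coefficient, but $\mu$ is constant on $c(1+\cP_E)$.

\subsection{A character-sum estimate}

The following is \cite[Theorem 1]{Katz}.

\begin{theorem}[Katz]\label{Katz}
If $x$ has degree $k$ over $\kk_F$ and $\chi$ is a non-trivial character of $\kk_F(x)^\times$, then
$\left|\sum_{t\in\kk_F}\chi(x-t)\right|\le(k-1)\sqrt q$.
\end{theorem}

\section{$k$-Middle Supercuspidal Representations}\label{Construction}

We recall the simple and $k$-middle supercuspidals together, and then put every parameter of dimension $kn$ and depth $\frac1n$ in a normal form.

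\subsection{Construction}\label{Middle}

Let $f\in\cO_F[X]$ be monic of degree $d\ge1$, with $\bar f$ irreducible and $\bar f\ne X$. Let $\beta$ be a root of $f(\varpi X^n)$ and put $E=F(\beta)$. The unit $\sigma=\varpi\beta^n$ generates the unramified extension of degree $d$, over which $\beta^{-1}$ is a root of the Eisenstein polynomial $X^n-\varpi\sigma^{-1}$. Hence $E/F$ has residue degree $d$ and ramification index $n$, the element $\beta^{-1}$ is a uniformizer of $E$, and $\beta$ has minimal polynomial $\varpi^{-d}f(\varpi X^n)$.

Identify $\End_F(E)$ with the algebra of $dn\times dn$ matrices. Let $\mathfrak P$ be the radical of the hereditary order defined by the lattice chain $(\cP_E^j)_{j\in\mathbb Z}$, and put $U^1=1+\mathfrak P$. A \emph{$d$-middle supercuspidal attached to $\beta$} is a representation
\begin{equation}\label{Type}
\ind_{E^\times U^1}^{\GL(dn,F)}\Lambda,
\end{equation}
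where $\Lambda$ is a quasi-character with $\Lambda(1+x)=\psi_F(\tr(\beta x))$ for $x\in\mathfrak P$. For $d=k$ this is the definition of \cite[Subsection 3.2]{AHL} without coordinates. For $d=1$ it gives the simple supercuspidals of $\GL(n,F)$.

\subsection{Langlands parameters}

We use the following special case of the essentially tame correspondence \cite[Sections 2 and 3]{BH05}.

\begin{theorem}[Bushnell--Henniart]\label{Parameters}
Let $\beta$ and $E$ be as above, with $p\nmid dn$. The parameters of the $d$-middle supercuspidals attached to $\beta$ are exactly the representations $\Ind_{E/F}\xi$, where $\xi$ has leading coefficient $\beta$.
\end{theorem}

To read this from \cite{BH05}, note that $\Lambda\mapsto\Lambda|_{E^\times}$ is a bijection onto the set of such $\xi$. These $\xi$ are admissible, because every element of $\beta(1+\cP_E)$ generates $E$. The construction of \cite{BH05} attaches \eqref{Type} to the pair $(E/F,\Lambda|_{E^\times})$. It differs from the Langlands correspondence by a tame twist of the pair, and such a twist preserves leading coefficients.

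\begin{lemma}\label{Normal}
Let $[E:F]=kn$ and let $\xi$ be a quasi-character of $E^\times$ of depth $\frac1n$. Then $\xi$ has a leading coefficient $c$ for which $\zeta=\varpi c^n$ is a root of unity of order prime to $p$. If $h$ is the minimal polynomial of $\zeta$ over $F$ and $d=\deg h$, then $\bar h$ is irreducible, $d$ divides $k$, and the characteristic polynomial of $c$ for $E/F$ is
\[
\varpi^{-k}h(\varpi X^n)^{k/d}.
\]
\end{lemma}

\begin{proof}
For any leading coefficient $c$, the unit $\varpi c^n$ is a root of unity of order prime to $p$ times an element of $1+\cP_E$. The latter is an $n$th power in $1+\cP_E$, as $p\nmid n$, so we can absorb it into $c$. Hensel's lemma shows that $\bar h$ is irreducible. By Subsection~\ref{Middle}, $c$ has minimal polynomial $\varpi^{-d}h(\varpi X^n)$, of degree $dn$. This degree divides $kn$, and the formula follows.
\end{proof}

\section{Ratios of Twisted Gamma Factors}\label{Gamma}

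In this section we measure the effect of tame twists on the gamma factor of a tensor product, and then specialize to the twists in Theorem~\ref{Main}.

\subsection{Twisting the inducing quasi-characters}

\begin{proposition}\label{Ratio}
Let $\xi$ and $\eta$ be quasi-characters of $E^\times$ and $K^\times$ with leading coefficients $c$ and $-b$. Let $P$ and $Q$ be the characteristic polynomials of $c$ for $E/F$ and of $b$ for $K/F$. Assume that
\begin{equation}\label{NoCancel}
\val(\iota(c)-b)=-\tfrac1n\qquad\text{for every $F$-embedding $\iota\colon E\to\overline F$.}
\end{equation}
Then, for tame quasi-characters $\delta$ of $E^\times$ and $\nu$ of $K^\times$,
\[
\frac{\gamma(s,\Ind_{E/F}(\xi\delta)\otimes\Ind_{K/F}(\eta\nu),\psi_F)}
{\gamma(s,\Ind_{E/F}\xi\otimes\Ind_{K/F}\eta,\psi_F)}
=\delta\bigl(Q(c)\bigr)^{-1}\,\nu\bigl((-1)^{[E:F]}P(b)\bigr)^{-1}.
\]
\end{proposition}

\begin{proof}
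Write $A=E\otimes_FK$ as a product of fields $L_j$. These are the composita $\iota(E)K$, so they are tamely ramified over $F$. Mackey's formula reads
\[
\Ind_{E/F}\xi\otimes\Ind_{K/F}\eta\cong\bigoplus_j\Ind_{L_j/F}\theta_j,
\qquad
\theta_j=(\xi\circ N_{L_j/E})(\eta\circ N_{L_j/K}).
\]
Let $z=(z_j)$ be the element $c\otimes1-1\otimes b$ of $A$. Then $z_j$ is a leading coefficient of $\theta_j$, and $\val(z_j)=-\frac1n$ by \eqref{NoCancel}. Replacing $(\xi,\eta)$ by $(\xi\delta,\eta\nu)$ multiplies $\theta_j$ by the tame quasi-character $\mu_j=(\delta\circ N_{L_j/E})(\nu\circ N_{L_j/K})$. By \eqref{Induction} and \eqref{Stability}, the ratio equals
\[
\prod_j\mu_j(z_j)^{-1}=\delta(N_{A/E}z)^{-1}\,\nu(N_{A/K}z)^{-1}.
\]
These norms are the determinants of multiplication by $z$ on $A$, over $E$ and over $K$. They equal $Q(c)$ and $(-1)^{[E:F]}P(b)$ respectively.
\end{proof}

\subsection{Twisting by tame quasi-characters and simple supercuspidals}

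For $t\in\kk_F$, let $\tilde t\in\cO_F$ be its Teichm\"uller representative, with $\tilde0=0$. Choose $b_t\in\overline F$ with $\varpi b_t^n=\tilde t$, put $K_t=F(b_t)$, and choose a quasi-character $\eta_t$ of $K_t^\times$ with leading coefficient $-b_t$. For $t=0$ we have $K_0=F$, and we take $\eta_0=1$.

For tame $\nu$, the representation $\Ind_{K_t/F}(\eta_t\nu)$ is the parameter of one of the twists in Theorem~\ref{Main}. If $t=0$ it is a tame quasi-character, and if $t\ne0$ it is the parameter of a simple supercuspidal, by Theorem~\ref{Parameters}. We abbreviate
\[
\Gamma_t(\xi,\nu)=\gamma(s,\Ind_{E/F}\xi\otimes\Ind_{K_t/F}(\eta_t\nu),\psi_F).
\]

Now let $\xi,c,\zeta,h,d$ be as in Lemma~\ref{Normal}, and suppose that $\bar h(t)\ne0$. Then \eqref{NoCancel} holds with $b=b_t$. Otherwise some $b_t/\iota(c)$ would have residue $1$, and taking $n$th powers would give $t=\overline{\iota(\zeta)}$, a root of $\bar h$. Proposition~\ref{Ratio} therefore gives
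\begin{align}
\frac{\Gamma_t(\xi,1)}{\Gamma_t(\xi,\nu)}
&=\nu\bigl((-1)^{kn}\varpi^{-k}h(\tilde t\,)^{k/d}\bigr),\label{VaryEta}\\
\frac{\Gamma_t(\xi,1)}{\Gamma_t(\xi\delta,1)}
&=\begin{cases}
\delta(c)&\text{if }t=0,\\
\delta\bigl(\varpi^{-1}(\zeta-\tilde t\,)\bigr)&\text{if }t\ne0.
\end{cases}\label{VaryXi}
\end{align}

\section{Proof of the Main Result}\label{Proof}

We now prove Theorem~\ref{Main}. Write $\Phi_{\pi_i}=\Ind_{E_i/F}\xi_i$ with $[E_i:F]=kn$, where $(E_1,\xi_1)$ is given by Theorem~\ref{Parameters}. By hypothesis,
\begin{equation}\label{Hypothesis}
\Gamma_t(\xi_1,\nu)=\Gamma_t(\xi_2,\nu)\qquad\text{for all $t\in\kk_F$ and all tame $\nu$.}
\end{equation}

\subsection{Determining the field}

The quasi-character $\xi_2$ is ramified, since otherwise it would extend to $W_F$ and $\Phi_{\pi_2}$ would be reducible. Taking $t=0$ and $\nu=1$ in \eqref{Hypothesis}, we see from \eqref{Induction} and \eqref{Conductor} that $\xi_2$ has the same depth $\frac1n$ as $\xi_1$. Let $c_i,\zeta_i,h_i,d_i$ be given by Lemma~\ref{Normal}. Since $\pi_1$ is $k$-middle, $d_1=k$, so $\bar h_1$ has no root in $\kk_F$. The irreducible polynomial $\bar h_2$ has at most one.

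Let $t\in\kk_F$ with $\bar h_2(t)\ne0$. By \eqref{VaryEta} and \eqref{Hypothesis}, every tame $\nu$ takes the same value on the units $h_1(\tilde t\,)$ and $h_2(\tilde t\,)^{k/d_2}$. Hence
\[
\bar h_1(t)=\bar h_2(t)^{k/d_2}.
\]
So two monic polynomials of degree $k$ agree at $q-1$ or more points. Moreover $q-1\ge k$: for $k\ge3$ we have $q-1\ge(k-1)^2\ge k$, and for $k=2$ the number $q$ is odd. It follows that $\bar h_1=\bar h_2^{\,k/d_2}$, and the irreducibility of $\bar h_1$ gives $\bar h_1=\bar h_2$. Both $h_i$ divide $X^m-1$ for some $m$ prime to $p$, and this polynomial has separable reduction, so $h_1=h_2$.

Thus $c_1$ and $c_2$ have the same minimal polynomial, of degree $kn$. After applying an $F$-isomorphism, we may assume that $E_1=E_2=E$, $c_1=c_2=c$, and $\zeta_1=\zeta_2=\zeta$.

\subsection{Determining the quasi-character}

The extension $E/F$ has ramification index $n$, and $\xi_1$ and $\xi_2$ share a leading coefficient. They therefore agree on $1+\cP_E$, so $\delta=\xi_2\xi_1^{-1}$ is tame. By \eqref{VaryXi} and \eqref{Hypothesis},
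\[
\delta(c)=1\qquad\text{and}\qquad\delta(\zeta-\tilde t\,)=\delta(\varpi)\quad(t\ne0).
\]
The second equality also holds for $t=0$, because $\zeta=\varpi c^n$. Hence the character $\bar\delta$ of $\kk_E^\times=\kk_F(\bar\zeta)^\times$ induced by $\delta$ is constant on $\bar\zeta-\kk_F$, and
\[
\Bigl|\sum_{t\in\kk_F}\bar\delta(\bar\zeta-t)\Bigr|=q>(k-1)\sqrt q.
\]
Theorem~\ref{Katz} forces $\bar\delta=1$. As $\delta$ is also trivial on the uniformizer $c^{-1}$, we conclude that $\xi_1=\xi_2$, and so $\pi_1\cong\pi_2$. \qed

\end{document}
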